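\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mY}{\mathsf{Y}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\orb}{orb}

\title{Random unlabelled enriched trees beyond the analytic regime}
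\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local limits and a Brownian scaling limit for random unlabelled enriched trees were known under an analytic condition that amounts to finite exponential moments. We prove them under criticality and finite variance alone. Under a second hypothesis, which says only that trees with few vertex orbits are exponentially rare, we prove a ratio limit theorem and local convergence at the root in all phases, and show that criticality and finite variance are also necessary for the Brownian limit. We verify this hypothesis for every addable minor-closed class of graphs. In each such class, planar graphs included, the ratio of consecutive numbers of unlabelled graphs therefore converges, and so does the probability of being connected. A counterexample shows that a positive radius of convergence is not enough. This disproves a conjecture of Stufler.
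\end{abstract}

\maketitle

\section{Introduction}

Many discrete structures can be written as enriched trees, that is, rooted trees in which each vertex carries a structure on its set of children. For labelled objects the underlying tree is simply generated. It converges to the Brownian tree when the offspring law is critical with finite variance \cite{Ald93}, and it has a local limit for arbitrary weights \cite{Jan12}. Consequences for labelled graphs and maps are drawn in \cite{Slab}.

For objects considered up to symmetry much less is known. Stufler \cite{S} equips the random unlabelled enriched tree with a uniform automorphism, whose fixpoints come from a branching process. He proves local limits at the root and at a random vertex, and a scaling limit \cite[Thms.~6.5, 6.8, 6.9]{S}. All three theorems assume that a certain series $\Phi(z,u)$ converges at a point $(\rho+\epsilon,\tau+\epsilon)$, where $\rho$ is the radius of convergence of the generating series and $\tau$ is its value at $\rho$. This forces the branching process to be critical with finite exponential moments. The later work on unrooted graphs \cite{Sblock} and the local limits of Georgakopoulos and Wagner \cite{GW} use hypotheses of the same kind. We know of no limit theorem for general unlabelled enriched trees outside this regime.

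We weaken the hypothesis in two independent directions. First, all three theorems hold if the branching process is critical and the root degree of the Boltzmann tree has finite variance (Theorems~\ref{te:localV} and~\ref{te:scaling}). The conclusions keep their full strength: the local limits hold in total variation at any radius $o(\sqrt n)$, and the scaling limit holds in the Gromov--Hausdorff--Prokhorov sense.

Second, we assume only that $\Phi(\rho+\epsilon,u)$ is finite for \emph{some} $u>0$, however small. This is equivalent to trees with $o(n)$ vertex orbits being exponentially rare. It allows heavy tails and condensation, and it is automatic when there are no symmetries. Under this hypothesis we obtain a ratio limit theorem and a local limit at the root in every phase (Theorem~\ref{te:localF}). We also show that the height is $o(\sqrt n)$ unless the process is critical with finite variance (Theorem~\ref{te:height}). Within this class of models our condition for the Brownian limit is thus necessary and sufficient.

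The main application is that every addable minor-closed class satisfies the second hypothesis (Theorem~\ref{te:minor}). It follows that the ratio of consecutive numbers of unlabelled graphs in the class converges, and that a uniform unlabelled graph has a giant component with a Boltzmann distributed remainder. For labelled graphs these are results of McDiarmid \cite{McD09}, who used \cite{BCR}. For unlabelled bridge-addable classes, the note \cite{McD20} bounds the probability of being connected from below only by $1/(2n)$. Stufler \cite{Scubic} has recently enumerated unlabelled cubic planar graphs and announced a solution for all planar graphs, which would give the enumerative part of Theorem~\ref{te:minor} for that class.

It is natural to hope that $\rho>0$ is the only hypothesis needed. For the limit of the small components this was conjectured in \cite[after Cor.~1.5]{Sblock}. We show that it is false, for that limit and for the local limit, even in an unweighted block-stable class (Proposition~\ref{pr:counter}).

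In the condensation phase our local limit stops at the vertex of infinite degree, and we claim no limit at a random vertex. We do not determine the phase of any particular minor-closed class, or its asymptotic number of graphs.

The proofs borrow several ideas. The coupling with a branching process is that of \cite{S}. We pass from ratio limits to local limits as in \cite{AD}, and count fringe subtrees as in \cite{Ald91}. Switching between two patterns goes back to Kesten \cite{Kes}, and counting pendant copies in random graphs to \cite{MSW}. Our description of ancestral lines is a form of the Foata--Fuchs bijection as used in \cite{ABD}. Graphs are encoded through recursive separators in \cite{BBK}, and \cite{Scubic} also removes a root by probabilistic means. The main new steps are the passage from orbits to fixpoints in Lemma~\ref{le:equiv} and the compression of highly symmetric graphs in Lemma~\ref{le:compress}.

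\subsection*{Plan of the paper}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:tools} lists the known results that we use. Section~\ref{sec:results} introduces the model and states the theorems. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The letters $c,C$ denote positive constants that do not depend on $n$ and may change between occurrences. A sequence is \emph{exponentially small} if it is $O(e^{-cn})$. We write $|A|$ for the number of vertices of a tree or graph, $\orb(A)$ for the number of vertex orbits of $\Aut A$, and $\He(A)$ for the height of a rooted tree. The \emph{fringe subtree} at a vertex consists of that vertex and its descendants.

\subsection{Enriched trees and graphs}
A weighted species $\cR^\kappa$ assigns to each finite set a finite set of structures, which can be transported along bijections and carry invariant weights $\kappa\ge0$. We discard structures of weight zero. The cycle index sum is
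\[
Z_{\cR^\kappa}(s_1,s_2,\dots)=\sum_{m\ge0}\frac1{m!}\sum_{(R,\sigma)}\kappa(R)s_1^{\sigma_1}s_2^{\sigma_2}\cdots,
\]
where $R$ is a structure on $\{1,\dots,m\}$ and $\sigma$ is an automorphism of $R$ with $\sigma_i$ cycles of length $i$. An \emph{$\cR$-enriched tree} $A$ is a rooted tree with a structure $R_v$ on the children of each vertex $v$. Its weight is $\omega(A)=\prod_v\kappa(R_v)$.

A graph class is \emph{block-stable} if a graph belongs to it exactly when all its blocks do. Its rooted connected graphs are enriched trees, with the same automorphisms: $R_v$ is the set of blocks that hang below $v$ \cite[Sec.~6.1]{S}. The height of a vertex is then its block-distance from the root.

\subsection{Gromov--Hausdorff--Prokhorov convergence}
Let $\me$ be the Brownian excursion of length one. The Brownian tree $\cT_\me$ is the quotient of $[0,1]$ by the pseudometric $d_\me(s,t)=\me_s+\me_t-2\min_{[s,t]}\me$, rooted at $0$ and equipped with the image of Lebesgue measure. Suppose that $\phi_n$ maps $[0,1]$ onto a finite metric space, sends $0$ to the root, and sends Lebesgue measure to the uniform measure. If the distance between $\phi_n(s)$ and $\phi_n(t)$ converges to $d_\me(s,t)$ uniformly, then the spaces converge to $\cT_\me$ in the rooted Gromov--Hausdorff--Prokhorov sense; see \cite[Sec.~6]{Mie}.

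\section{Probabilistic and combinatorial tools}\label{sec:tools}

\subsection{Counting}
The cycle lemma has the following form. If $m$ labelled vertices have $m-r$ ordered slots for children in total, where $r\ge1$, then they can be assembled into an ordered forest of $r$ trees in $r(m-1)!$ ways.

Let a finite group $\Gamma$ act on a finite set. Let $f(S,\sigma)$ be defined when $\sigma$ lies in the stabiliser $\Gamma_S$, and be invariant under $(S,\sigma)\mapsto(gS,g\sigma g^{-1})$. The orbit-stabiliser theorem gives
\begin{equation}\label{eq:burnside}
\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\ \sum_{S:\,\sigma S=S}f(S,\sigma)=\sum_{\text{orbits }[S]}\frac1{|\Gamma_S|}\sum_{\sigma\in\Gamma_S}f(S,\sigma).
\end{equation}

\begin{lemma}[{\cite[Thm.~3.1]{Sgibbs}, for multisets}]\label{le:gibbs}
Let $U(z)=\sum u_nz^n=\prod_{i\ge1}(1-z^i)^{-c_i}$ with $c_i\in\mathbb N_0$. If $c_n/c_{n+1}\to\rho\in(0,1)$ and $c_n^{-1}\sum_ic_ic_{n-i}\to2\sum_ic_i\rho^i<\infty$, then $u_n\sim U(\rho)c_n$.
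\end{lemma}

\subsection{Random walks}
Let $S_\ell$ be a random walk in $\mathbb Z^s$ whose steps have mean $\mathbf m$ and finite nonsingular covariance matrix $\Sigma$. Suppose that the support of a step contains $0$ and generates the lattice $\Lambda$. The local limit theorem states that, uniformly in $x\in\Lambda$,
\begin{equation}\label{eq:llt}
\ell^{s/2}\,\P(S_\ell=x)=\operatorname{covol}(\Lambda)\,\varphi_\Sigma\big((x-\ell\mathbf m)/\sqrt\ell\big)+o(1),
\end{equation}
where $\varphi_\Sigma$ is the centred Gaussian density. For $s=2$ this implies
\begin{equation}\label{eq:llt2}
\P(S_\ell=x)\le C\,|x-\ell\mathbf m|^{-2}.
\end{equation}
Indeed, one half of the walk must deviate from its mean by at least $|x-\ell\mathbf m|/2$. Apply Chebyshev's inequality to that half, and the bound $C/\ell$ from \eqref{eq:llt} to the other.

We also use Hoeffding's inequality, and the fact that exponential moments of a sum sampled without replacement are at most those with replacement \cite{Hoe}.

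\subsection{Trees with given degrees}
\begin{lemma}\label{le:degrees}
Let $T$ be a uniform plane tree with $\ell\to\infty$ vertices and given outdegrees $d_1,\dots,d_\ell$.
\begin{enumerate}
\item \cite[Thm.~3]{BM} Suppose that $\max d_i=o(\sqrt\ell)$, and that the empirical law of the $d_i$ converges, with its second moment, to a law with mean $1$ and variance $s^2\in(0,\infty)$. Then the height process of $T$, rescaled by $\ell$ in time and $\sqrt\ell$ in space, converges weakly to $2\me/s$ in the uniform topology.
\item \cite[Thms.~6 and~7]{ABD} Suppose that at least $\delta\ell$ of the $d_i$ differ from $1$. Then $\P(\He(T)\ge x\sqrt\ell)\le5\exp(-\delta x^2/2^{12})$. If $\delta$ is fixed and $\ell^{-1}\sum d_i(d_i-1)\to\infty$, then $\He(T)/\sqrt\ell\to0$ in probability.
\end{enumerate}
\end{lemma}

\subsection{Minor-closed classes}\label{sec:minortools}
Fix a minor-closed class that does not contain all graphs. Its graphs with $m$ vertices have at most $Cm$ edges \cite{Mad}, and there are at most $C^m$ of them up to isomorphism \cite{AFS}. Each has a set of at most $C\sqrt m$ vertices whose removal leaves components of size at most $2m/3$ \cite{AST}. By iteration, $2/3$ may be replaced with any positive constant.

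\section{Random unlabelled weighted enriched trees with applications}\label{sec:results}

\subsection{The model and its fixpoint tree}
We assume that $\cR$ has a structure of size $0$ and one of size at least $2$. With $A$ ranging over unlabelled enriched trees, set
\[
\tilde A_i(z)=\sum_A\omega(A)^iz^{|A|},\qquad
\Phi(z,u)=z\,Z_{\cR^\kappa}\big(u,\tilde A_2(z^2),\tilde A_3(z^3),\dots\big).
\]
(In \cite{S} the series $\tilde A_1$ stands in place of $\tilde A_i$, which is the same for weights in $\{0,1\}$. General weights require $\tilde A_i$, as in \cite{Sblock}.)

\emph{Throughout, the radius of convergence $\rho$ of $\tilde A_1$ is assumed to be positive.} Then $\rho$ and $\tau=\tilde A_1(\rho)$ are finite \cite[Lem.~6.2]{S}. Put
\[
p_A=\omega(A)\rho^{|A|},\qquad a_n=\tau^{-1}\sum_{|A|=n}p_A.
\]
The \emph{Boltzmann tree} equals $A$ with probability $p_A/\tau$. We study the tree $\mA_n$ obtained by conditioning it to have $n$ vertices. Let $d$ be the greatest common divisor of the sizes of the $\cR$-structures. We always take $n\equiv1\pmod d$, and then $a_n>0$ for large $n$.

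Equip the Boltzmann tree with a uniform automorphism $\sigma$. Its fixpoints form a subtree containing the root. Order the fixed children of each fixpoint uniformly at random, and call the resulting isomorphism type $\cT$ and its fixpoint tree $\cT^f$.

The \emph{$\cG$-object} $G_v$ of a fixpoint $v$ consists of $v$, the structure $R_v$, the fringe subtrees at the non-fixed children of $v$, and the restriction of $\sigma$. The fixed children remain only as ordered \emph{slots}. We fix one representative of each isomorphism type of object. Let $\xi(G)$ be the number of slots of $G$, $\zeta(G)$ the number of its non-fixed vertices, and $D(G)\le\xi(G)+\zeta(G)$ the outdegree of its top vertex.

Thus $\cT$ is a \emph{$\cG$-tree}, a plane tree assembled from $\cG$-objects. For a finite $\cG$-tree $t$ we write $|t|$ for the number of all its vertices, fixed or not. Define
\[
w(G)=\frac{\omega(G)\,\rho^{1+\zeta(G)}\,\tau^{\xi(G)-1}}{\xi(G)!\,|\Aut G|},\qquad w(t)=\prod_vw(G_v).
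\]
Here $\omega(G)$ is the product of the weights of the structures in $G$, and automorphisms of $G$ fix the slots and commute with $\sigma$.

\begin{lemma}[{The coupling of \cite[Lems.~6.1 and~6.2]{S}}]\label{le:coupling}
The weights $w(G)$ form a probability distribution, and $\P(\cT=t)=w(t)$. For a random object with this law,
\begin{equation}\label{eq:pgf}
\E[u^\xi z^\zeta]=\Phi(\rho z,\tau u)/(\tau z).
\end{equation}
Given the structure at its top vertex and the permutation of the children, the trees on distinct non-trivial cycles are independent. The common tree on a cycle of length $i$ has law proportional to $p_A^i$.
\end{lemma}

So $\cT^f$ is a finite Galton--Watson tree with offspring law $\xi$, and $\E\xi=\Phi_u(\rho,\tau)\le1$. The variable $D$ is the root degree of the Boltzmann tree. We write $\cT_n$ for $\cT$ conditioned on $|\cT|=n$, and $\ell_n$ for its number of fixpoints. Its underlying enriched tree is $\mA_n$. When $\E\zeta<\infty$ we set $\mu=1/(1+\E\zeta)$.

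\subsection{Two hypotheses}
The hypothesis of \cite{S} is $\Phi(\rho+\epsilon,\tau+\epsilon)<\infty$. It says that $\xi+\zeta$ has a finite exponential moment, and it implies $\E\xi=1$ \cite[Lem.~6.3]{S}. It therefore implies both of the following conditions:
\begin{align}
&\E\xi=1\quad\text{and}\quad\E[D^2]<\infty,\tag{V}\label{V}\\
&\Phi(\rho+\epsilon,u)<\infty\quad\text{for some }\epsilon>0\text{ and }u>0.\tag{F}\label{F}
\end{align}
If no $\cR$-structure has a non-trivial automorphism, then \eqref{F} always holds and \eqref{V} is the hypothesis of Aldous' theorem. In general \eqref{F} has a combinatorial meaning.

\begin{lemma}[Orbits and fixpoints]\label{le:equiv}
We always have $a_n=e^{-o(n)}$. The following are equivalent.
\begin{enumerate}
\item Condition \eqref{F} holds.
\item For some $\epsilon>0$, the probability $\P(\orb(\mA_n)\le\epsilon n)$ is exponentially small.
\item For some $\delta>0$, the probability $\P(\ell_n\le\delta n)$ is exponentially small.
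\end{enumerate}
\end{lemma}

\subsection{Local convergence}
The limit $\hat\cT$ at the root is built from a special vertex. For each object $G$ and each slot of $G$, with probability $w(G)$ the special vertex receives $G$ and that slot becomes the next special vertex. All other slots receive independent copies of $\cT$. With the remaining probability $1-\E\xi$ the special vertex is declared \emph{infinite} and the spine ends.

For a $\cG$-tree $t$, let $t^{\langle k\rangle}$ retain the objects of the fixpoints of height less than $k$. To form $t^{\langle k,K\rangle}$ we also replace each retained fixpoint that is infinite or has $\xi>K$, together with all its descendants, by a symbol $\infty$.

Let $v^*$ be a uniform vertex of $\cT_n$, and let $v_0$ be its nearest fixed ancestor, possibly $v^*$ itself. Let $\mH_{n,k}$ be the fringe subtree at the $k$th ancestor of $v_0$, pointed at $v^*$, with a cemetery value if that ancestor does not exist. If $\E\xi=1$ and $\E\zeta<\infty$, define $\hat\mH_k$ by
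\[
\P(\hat\mH_k=(t,u))=\mu\,w(t)
\]
for all finite $\cG$-trees $t$ and vertices $u$ whose nearest fixed ancestor has height $k$. The total mass is $\mu(\E\xi)^k(1+\E\zeta)=1$. For $\E\xi=1$ these are the limit objects of \cite{S}.

\begin{theorem}[Local limits under finite variance]\label{te:localV}
Suppose that \eqref{V} holds. Then $\E[(\xi+\zeta)^2]<\infty$ and
\begin{equation}\label{eq:asym}
a_n\sim\frac{d}{\sqrt{2\pi\mu\V[\xi]}}\,n^{-3/2}.
\end{equation}
For every sequence of non-negative integers $k_n=o(\sqrt n)$,
\begin{equation}\label{eq:local}
\dTV\big(\cT_n^{\langle k_n\rangle},\hat\cT^{\langle k_n\rangle}\big)\to0
\qquad\text{and}\qquad
\dTV\big(\mH_{n,k_n},\hat\mH_{k_n}\big)\to0.
\end{equation}
\end{theorem}

\begin{theorem}[Local limits in all phases]\label{te:localF}
Suppose that \eqref{F} holds.
\begin{enumerate}
\item We have $a_{n+d}\sim a_n$ and $\sum_{i+j=n+1}a_ia_j\sim2a_n$.
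\item For all fixed $k$ and $K$, we have $\dTV(\cT_n^{\langle k,K\rangle},\hat\cT^{\langle k,K\rangle})\to0$.
\item If $\E\xi=1$, then $\E\zeta<\infty$, $\ell_n/n\to\mu$ in probability, and \eqref{eq:local} holds for every constant sequence $k_n=k$.
\end{enumerate}
\end{theorem}

\subsection{Scaling limits}
We use the metric spaces of \cite[Sec.~6.3]{S}. For each structure $R$ we are given a random metric $\delta_R$ on its underlying set together with one extra point, with laws that are compatible with relabelling. The diameter of $\delta_R$ is stochastically bounded by a sum of $|R|$ independent copies of a variable $\chi\ge0$.

Each vertex $v$ of $\mA_n$ receives an independent copy of $\delta_{R_v}$, with $v$ as the extra point. Gluing these spaces along the tree gives a metric space $\mY_n$, which we equip with the root and the uniform measure. For a slot $s$ of a $\cG$-object, let $\eta(s)$ be its distance from the top vertex. Set $\bar\eta=\E[\sum_s\eta(s)]$, where the sum is over the slots of a random object.

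\begin{theorem}[Scaling limit under finite variance]\label{te:scaling}
Suppose that \eqref{V} holds and $\E[\chi^2]<\infty$. Then $0<\bar\eta<\infty$ and
\[
\frac{1}{2\bar\eta}\sqrt{\frac{\V[\xi]}{\mu n}}\;\mY_n\longrightarrow\cT_\me
\]
in distribution in the rooted Gromov--Hausdorff--Prokhorov sense.
\end{theorem}

\begin{theorem}[Tail bound and necessity]\label{te:height}
Suppose that \eqref{F} holds. Then $\P(\He(\mA_n)\ge x)\le C\exp(-cx^2/n)$ for all $n$ and $x\ge0$. If \eqref{V} fails, then $\He(\mA_n)/\sqrt n\to0$ in probability. Hence the tree $\mA_n$, with edge lengths $n^{-1/2}$, converges to a positive multiple of $\cT_\me$ if and only if \eqref{V} holds.
\end{theorem}

\subsection{Applications to random unlabelled graphs}
For rooted connected graphs with weights on their blocks, \eqref{eq:local} gives convergence of the neighbourhoods of radius $k_n$ at the root and at a uniform vertex, because graph distance is at least block-distance. Theorem~\ref{te:scaling} covers the graph metric, and first-passage percolation with positive edge lengths of finite variance.

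A minor-closed class $\cM$ is \emph{addable} if its excluded minors are all $2$-connected. It is then block-stable and contains all forests. Let $u_n$, $c_n$ and $r_n$ count its unlabelled graphs, connected graphs and rooted connected graphs with $n$ vertices. Put $U(z)=\sum_{n\ge0}u_nz^n$.

\begin{theorem}[Addable minor-closed classes]\label{te:minor}
Let $\cM$ be an addable minor-closed class other than the class of all graphs.
\begin{enumerate}
\item Its rooted connected graphs satisfy $0<\rho<1$ and \eqref{F}. Thus Theorems~\ref{te:localF} and~\ref{te:height} apply.
\item The ratios $r_{n+1}/r_n$, $c_{n+1}/c_n$ and $u_{n+1}/u_n$ tend to $1/\rho$, and $c_n/u_n\to1/U(\rho)>0$. If a largest component is deleted from a uniform unlabelled $n$-vertex graph in $\cM$, the remainder converges in total variation to the law $F\mapsto\rho^{|F|}/U(\rho)$.
\item Let $\mathsf C_n$ be a uniform unlabelled connected $n$-vertex graph in $\cM$. If $\E\xi=1$, then the total variation distance between $\mathsf C_n$ and $\mA_n$ with its root forgotten tends to zero. In particular $\mathsf C_n$ then has a Benjamini--Schramm limit, and under \eqref{V} it has a Brownian scaling limit. If \eqref{V} fails, the block-diameter of $\mathsf C_n$ is $o(\sqrt n)$ in probability.
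\end{enumerate}
\end{theorem}

\begin{proposition}[A positive radius is not enough]\label{pr:counter}
There is a block-stable class that contains all forests, has $\rho=1/10$, and behaves as follows. Along one sequence of sizes, the uniform unlabelled graph and the uniform unlabelled rooted connected graph are both $2$-connected with probability tending to $1$. Along another sequence, the root of the latter has degree one with probability at least $1/11$.
\end{proposition}

For this class $\cT_n^{\langle1,1\rangle}$ has no limit, so \eqref{F} cannot be dropped from Theorem~\ref{te:localF}. The small components do not converge to the Boltzmann law either, since that law gives the empty graph probability $1/U(\rho)<1$. This refutes the conjecture in \cite{Sblock}.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The coupling and its contexts}

\begin{proof}[Proof of Lemma~\ref{le:coupling}]
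Let $t$ have underlying enriched tree $A$. The choices of an automorphism and of orderings that produce $t$ form one orbit of $\Aut A$, of size $|\Aut A|/\prod_v|\Aut G_v|$. Each has probability $1/(|\Aut A|\prod_v\xi(G_v)!)$. Since $\sum_v(\xi(G_v)-1)=-1$, we get $\P(\cT=t)=w(t)$. Summing over the subtrees of the root shows that the root object has law $w$. The remaining statements are the substitution rule for P\'olya--Boltzmann samplers \cite[Prop.~38]{BFKV}, in the weighted form of \cite[Sec.~3]{S}.
\end{proof}

A \emph{context} $\mathcal C$ is a finite $\cG$-tree with one slot left empty, or the trivial context consisting of an empty slot alone. Its \emph{depth} is the height of that slot, which does not count towards $|\mathcal C|$. The contexts of depth $k$ have total weight $(\E\xi)^k$. Let $b_m$ be the total weight of the contexts of size $m$, and let $N_t$ count the fixpoints of $\cT_n$ with fringe subtree $t$. Cutting at a fixpoint gives
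\begin{equation}\label{eq:fringe}
\E N_t=w(t)\,b_{n-|t|}/a_n,\qquad\P(\mH_{n,k}=(t,u))=\E N_t/n,
\end{equation}
where $(t,u)$ is as in the definition of $\hat\mH_k$. We denote by $\circ$ a one-vertex tree of maximal weight.

Suppose that $\E\xi=1$. Cutting $\hat\cT$ at the special vertex of height $k$ leaves a context $\mathcal C_k$ with law $w$. The tree $\cT_n$ arises by filling the slot of a given context $\mathcal C$ with probability $w(\mathcal C)a_{n-|\mathcal C|}/a_n$. For contexts of depth $k$ and size less than $n/2$ these events are disjoint, and each determines $\cT_n^{\langle k\rangle}$. Hence
\begin{equation}\label{eq:tv}
\dTV\big(\cT_n^{\langle k\rangle},\hat\cT^{\langle k\rangle}\big)\le1-\E\big[\min(1,a_{n-|\mathcal C_k|}/a_n)\,\one_{|\mathcal C_k|<n/2}\big].
\end{equation}

\subsection{Proofs under finite variance}

\begin{lemma}\label{le:zeta}
If $\E[D^2]<\infty$, then $\E[(\xi+\zeta)^2]<\infty$.
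\end{lemma}

\begin{proof}
Let $p_*=\max_Ap_A$, and let $A_*$ be a largest tree of weight $p_*$. For an unlabelled structure $R$ put $q(R)=\rho\kappa(R)p_*^{|R|-1}$. Then $p_A=p_*\prod_vq(R_v)$ for every $A$.

The tree with $R$ at the root and $A_*$ at every child has weight $p_*q(R)$. It follows that $q(R)\le1$, with strict inequality if $|R|\ge1$, and that $\sum_R(1+|R|^2)q(R)<\infty$. So there is $q_*<1$ with $q(R)\le\min(q_*,C|R|^{-2})$ whenever $|R|\ge1$.

A tree $A$ with $j\ge1$ internal vertices has a vertex of outdegree at least $(|A|-1)/j$. Therefore $p_A\le Cj^2q_*^{j-1}|A|^{-2}\le C|A|^{-2}$. For $i\ge2$, the size of a tree with law proportional to $p_A^i$ thus has second moment at most
\[
\sum_A|A|^2(p_A/p_*)^2\le C\sum_Ap_A<\infty,
\]
uniformly in $i$. The variable $\zeta$ is a sum of at most $D$ such sizes. Lemma~\ref{le:coupling} and Minkowski's inequality give $\E[\zeta^2]\le C\,\E[D^2]$. Finally, $\xi\le D$.
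\end{proof}

In the next lemma the objects may carry conditionally independent random marks whose law depends only on the object. The local metrics are an example.

\begin{lemma}\label{le:llnV}
Under \eqref{V}, the estimate \eqref{eq:asym} holds and $\ell_n/n\to\mu$ in probability. If $f$ is an integrable function of a marked object, then in $\cT_n$ we have $\ell_n^{-1}\sum_vf(G_v)\to\E f$ and $n^{-1}\max_v|f(G_v)|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $S_\ell$ be the sum of $(\xi,\zeta)$ over $\ell$ independent objects. By the cycle lemma,
\begin{equation}\label{eq:cycle}
\P(|\cT|=n,\ |\cT^f|=\ell)=\ell^{-1}\,\P\big(S_\ell=(\ell-1,n-\ell)\big).
\end{equation}
Given the event on the left, the objects of $\cT$ in uniform random order are distributed like the independent objects conditioned on the event on the right.

Suppose first that $\P(\zeta>0)>0$, and let $g$ be the greatest common divisor of the values of $\zeta$. The support of $(\xi,\zeta)$ contains $(|R|,0)$ for every structure $R$, and $d$ always divides $\xi+\zeta$. So the covariance matrix $\Sigma$ is nonsingular, and the support generates the lattice $\{(x,y):g\mid y,\ d\mid x+y\}$, of covolume $dg$.

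Put $y_\ell=n-\ell/\mu$, so that $(\ell-1,n-\ell)-\E S_\ell=(-1,y_\ell)$. By \eqref{eq:llt2}, the terms \eqref{eq:cycle} with $|y_\ell|>M\sqrt n$ sum to at most
\[
\sum_{\ell\le n,\ |y_\ell|>M\sqrt n}\frac{C}{\ell\,y_\ell^2}\le\frac{C}{Mn^{3/2}}+\frac{C\log n}{n^2}.
\]
For $|y_\ell|\le M\sqrt n$, the term vanishes unless $\ell\equiv n\pmod g$. In that case \eqref{eq:llt} shows that it equals
\[
\frac{dg}{2\pi\ell^2\sqrt{\det\Sigma}}\left(\exp\Big(-\frac{\V[\xi]\,y_\ell^2}{2\ell\det\Sigma}\Big)+o(1)\right).
\]
These terms form a Riemann sum in $y_\ell$ with mesh $g/\mu$. Letting first $n$ and then $M$ tend to infinity gives \eqref{eq:asym}, and shows that $(\ell_n-\mu n)/\sqrt n$ is tight.

For admissible $\ell$ with $|y_\ell|\le M\sqrt n$, the conditioning event has probability at least $c_M/\ell$, whereas $\sup_x\P(S_{\lfloor\ell/2\rfloor}=x)\le C/\ell$. Hence the first $\lceil\ell/2\rceil$ objects have a bounded density with respect to an independent sample, and so do the last $\lceil\ell/2\rceil$. The claims about $f$ hold for independent samples, and so they hold here.

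If $\zeta=0$ almost surely, then $\ell_n=n$ and the same argument applies with the one-dimensional case of \eqref{eq:llt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:localV}]
It remains to prove \eqref{eq:local}. By \eqref{eq:asym}, $\E\min(|\cT|,n)\le C\sqrt n$. Each special vertex of $\hat\cT$ carries on average $\E[\xi\zeta]$ non-fixed vertices and $\V[\xi]$ copies of $\cT$. Thus $\E\min(|\mathcal C_k|,n)\le Ck\sqrt n$, and $|\mathcal C_{k_n}|/n\to0$ in probability. The first limit now follows from \eqref{eq:tv} and \eqref{eq:asym}.

Apply \eqref{eq:fringe} and Lemma~\ref{le:llnV} with $t=\circ$. This gives $b_{n-1}\sim\mu na_n$. Consequently, for any $\epsilon_n\to0$,
\[
\P(\mH_{n,k}=(t,u))\sim\mu\,w(t)\qquad\text{uniformly in $k$ and in }|t|\le\epsilon_nn.
\]
The tree $\hat\mH_k$ is obtained by filling $\mathcal C_k$ with an independent copy of the finite tree $\hat\mH_0$. We can therefore choose $\epsilon_n\to0$ with $\P(|\hat\mH_{k_n}|\le\epsilon_nn)\to1$, and the second limit follows.
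\end{proof}

\begin{lemma}\label{le:line}
Assemble $\ell$ labelled vertices with $\ell-1$ ordered slots in total into a uniform tree, and fix a vertex $v$. The sequence of slots on the path from the root to $v$ is distributed like a uniform ordering of all slots, stopped just before the first slot whose owner is $v$ or has already occurred.
\end{lemma}

\begin{proof}
Take $h$ slots with distinct owners other than $v$. Let $m=\ell-h-1$, and let $r$ be the number of further slots that belong to these owners or to $v$. If $m\ge1$, the cycle lemma shows that the given slots form the path with probability
\[
\frac{r(m-1)!}{(\ell-1)!}=\frac{m!}{(\ell-1)!}\cdot\frac rm.
\]
This is the probability that the ordering starts with these slots and then stops. If $m=0$, both probabilities equal $1/(\ell-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:scaling}]
Mark each object with its local metrics, and let $\Delta$ be its diameter, slots included. The outdegrees within an object sum to $\xi+\zeta$, so $\Delta$ is stochastically bounded by a sum of $\xi+\zeta$ copies of $\chi$. Hence $\E[\Delta^2]<\infty$ and $0<\bar\eta\le\E[\xi\Delta]<\infty$.

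Condition on the list of marked objects of $\cT_n$ in random order. They are then assembled into a uniform tree. By Lemma~\ref{le:llnV} and passage to subsequences, we may treat the lists as deterministic. We may assume that their lengths are $\ell\sim\mu n$, that the averages of the countably many functions used below converge to their expectations, and that $\max_v(\xi_v+\zeta_v+\Delta_v)=o(\sqrt n)$. In particular Lemma~\ref{le:degrees}(1) applies to the fixpoint tree.

For a fixpoint $v$, let $h(v)$ be its height and $L(v)$ its distance from the root in $\mY_n$. Then $L(v)$ is the sum of $\eta(s)$ over the slots on the path to $v$. We claim that
\begin{equation}\label{eq:uniform}
n^{-1/2}\max_v|L(v)-\bar\eta\,h(v)|\to0\quad\text{in probability.}
\end{equation}
Fix $M$ and $K=2^{j_0}$, and put $h_0=\lfloor M\sqrt n\rfloor$. By tightness of the rescaled height, it suffices to treat vertices with $h(v)\le h_0$.

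\emph{Objects with $\Delta\le K$.} Let $\bar\eta_{K,n}$ be the average over all slots of $\eta(s)\one_{\Delta\le K}$, where $\Delta$ refers to the owner of $s$. It converges to $\bar\eta_K=\E[\sum_s\eta(s)\one_{\Delta\le K}]$. By Lemma~\ref{le:line} and Hoeffding's inequality, the contribution of these objects to $L(v)$ is within $n^{1/3}$ of $\bar\eta_{K,n}h(v)$, except with probability at most $2h_0\exp(-cn^{1/6})$. A union bound makes this hold for all $v$ simultaneously.

\emph{Objects with $\Delta>K$.} For $j\ge j_0$ let $I_j=\{v:2^j<\Delta_v\le2^{j+1}\}$, and let $q_j$ be the proportion of slots owned by $I_j$. Put $y_j=2^{-j}\sqrt n$. We consider only indices with $I_j\ne\emptyset$. For these, $\min_jy_j\to\infty$ and $|I_j|\le Cy_j^2$.

The number $B_j$ of slots owned by $I_j$ among the first $h_0$ slots of a uniform ordering satisfies $\E e^{B_j}\le e^{2h_0q_j}$. By Lemma~\ref{le:line}, a given vertex has height at most $h_0$ and more than $2h_0q_j+3\log y_j$ strict ancestors in $I_j$ with probability at most $y_j^{-3}$. We take a union bound only over $j$ and the vertices of $I_j$. It costs $C\sum_jy_j^{-1}=o(1)$.

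By considering the last ancestor in $I_j$, we find that with high probability every fixpoint of height at most $h_0$ has at most $1+2h_0q_j+3\log y_j$ ancestors in $I_j$, for all $j$. Their total contribution to $L(v)$ is at most
\[
4h_0\sum_j2^jq_j+2\sqrt n\sum_j\frac{1+3\log y_j}{y_j}\le\big(4M\,\E[\xi\Delta\one_{\Delta>K}]+o(1)\big)\sqrt n.
\]
As $K\to\infty$, this expectation tends to $0$ and $\bar\eta_K\to\bar\eta$. This proves \eqref{eq:uniform}.

If fixpoints $u,v$ have last common ancestor $x$, their distance in $\mY_n$ differs from $L(u)+L(v)-2L(x)$ by at most $2\max\Delta$. Every other vertex is within $\max\Delta$ of its nearest fixed ancestor.

Let $\phi_n$ visit the vertices of $\mY_n$ for time $1/n$ each, object by object in depth-first order, starting at the root. This order of the objects is a cyclic shift of a uniform ordering, and $\sum_v\zeta_v^2=O(n)$. By Kolmogorov's inequality for sampling without replacement, the $i$th object is visited at time $i/\ell+o(1)$, uniformly in probability. Lemma~\ref{le:degrees}(1) and \eqref{eq:uniform} now show that the rescaled distance between $\phi_n(s)$ and $\phi_n(t)$ converges weakly to $d_\me(s,t)$ in the uniform topology. We conclude by Skorokhod's representation theorem.
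\end{proof}

\subsection{Proofs under Condition \eqref{F}}

Fix an enriched tree $H$ with $|H|\ge2$ and put $x_H=p_H/p_\circ$. An \emph{$H$-vertex} is a vertex whose fringe subtree is isomorphic to $H$. Let $f\ge0$ be a function of the cycle type of a permutation, and let $\sigma$ denote a uniform automorphism of the tree in question. We claim that
\begin{equation}\label{eq:prune}
\sum_{|A|=n}p_A\,\E\sum_Sf(\sigma|_S)\le\sum_{s\ge0}x_H^s\sum_{|B|=n-s(|H|-1)}p_B\,\E\sum_{|S|=s}f(\sigma|_S).
\end{equation}
On the left, $S$ ranges over the $\sigma$-invariant sets of $H$-vertices. On the right it ranges over all $\sigma$-invariant sets of vertices.

To see this, use \eqref{eq:burnside} to write both sides as sums over isomorphism classes of marked trees. Replacing the fringe subtrees at $S$ by $\circ$ maps classes $(A,S)$ injectively to classes $(B,S)$, and $p_A=x_H^{|S|}p_B$. The induced homomorphism $\Aut(A,S)\to\Aut(B,S)$ is surjective, so it preserves the uniform distribution. This proves \eqref{eq:prune}.

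\begin{proof}[Proof of Lemma~\ref{le:equiv}]
Let $m\le n$. Replace a chosen leaf of an $m$-vertex tree by an $n$-vertex tree. The result has a unique fringe subtree of size $n$, so it determines both trees up to the finitely many choices for the structure at that leaf. Hence $a_{n+m-1}\ge c\,a_na_m$, with $c$ independent of $m$. Iteration gives $\liminf a_n^{1/n}\ge(ca_m)^{1/(m-1)}$ for each $m\ge2$. Since $\limsup a_m^{1/m}=1$, we obtain $a_n=e^{-o(n)}$. In particular, it makes no difference whether exponential smallness is stated for $\cT_n$ or for $\cT$ on the event $|\cT|=n$.

By \eqref{eq:pgf}, Condition \eqref{F} is equivalent to
\begin{equation}\label{eq:Fmom}
\E[e^{\lambda\zeta-\beta\xi}]<\infty\quad\text{for some }\lambda,\beta>0.
\end{equation}

$(1)\Rightarrow(3)$. By \eqref{eq:cycle}, \eqref{eq:Fmom} and Markov's inequality, $\P(|\cT|=n,|\cT^f|=\ell)\le C^\ell e^{-\lambda n}$. Sum over $\ell\le\delta n$ for a small $\delta$.

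$(3)\Rightarrow(1)$. Filling all slots of the root object with $\circ$ gives
\[
\P(\xi=j,\zeta=m)\,w(\circ)^j\le\P(|\cT|=1+j+m,\ |\cT^f|=1+j).
\]
The right side is at most $Ce^{-cm}$ when $m\ge(j+1)/\delta$. Thus \eqref{eq:Fmom} holds with $\lambda=c/2$ and $\beta$ large.

$(3)\Rightarrow(2)$. A uniform automorphism of $A$ has $\orb(A)$ fixpoints on average. If $\orb(A)\le\delta n/2$, it has at most $\delta n$ fixpoints with probability at least $1/2$.

$(2)\Rightarrow(3)$. The number $x=x_H$ can be made arbitrarily small by the choice of $H$. We show that a typical tree has at least a constant times $xn$ many $H$-vertices, while the number moved by $\sigma$ is much smaller.

Fix a structure $R_0$ of size $k\ge2$ and two of its atoms. To \emph{insert} above a vertex $v$, put a new vertex with structure $R_0$ in the place of $v$. Attach the fringe subtree of $v$ at the first chosen atom, a copy of $H$ at the second, and $\circ$ at all others. This multiplies the weight by $c_0x$, where $c_0=\rho\kappa(R_0)p_\circ^{k-1}$. Put $\alpha=\epsilon c_0x/(8k)$ and $j=\lfloor\alpha n\rfloor$, with $x$ so small that $\alpha\le\epsilon$.

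Let $W$ be the total $p$-weight of the $n$-vertex trees with more than $\epsilon n$ orbits and at most $j$ $H$-vertices. Each of them has at least $(\epsilon n/j)^j$ inequivalent sets of $j$ vertices, since we may choose one vertex from each of $j$ distinct orbits. Insert above every vertex $v$ of such a set, and mark the pair formed by $v$ and the root of the new copy of $H$.

This map on isomorphism classes is injective. The new tree has at most $2j$ $H$-vertices, so it admits at most $\binom{2j}{j}k^j\le(4k)^j$ such markings. Therefore
\[
W\,(\epsilon n/j)^j(c_0x)^j\le(4k)^j\tau,
\]
which gives $W\le2^{-j}\tau$. Together with (2) we obtain:
\begin{equation}\label{eq:many}
\text{the $n$-vertex trees with fewer than $\alpha n$ $H$-vertices have exponentially small weight.}
\end{equation}

Next apply \eqref{eq:prune}, with $f$ the indicator that the permutation has no fixpoint and acts on at least $\alpha n/2$ points. The sets $S$ on the right are then unions of non-trivial cycles. For $x\le1/e$ their total contribution for given $B$ and $\sigma$ is at most $e^{-\alpha n/2}\prod(1+(ex)^i)$, where the product is over those cycles and $i\ge2$ is the cycle length. Hence
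\begin{equation}\label{eq:moved}
\sum_{|A|=n}p_A\,\P(\sigma\text{ moves at least $\alpha n/2$ $H$-vertices})\le\tau\exp(-\alpha n/2+e^2x^2n).
\end{equation}
Since $\alpha$ is a fixed multiple of $x$, this is exponentially small once $x$ is small enough. Now \eqref{eq:many} and \eqref{eq:moved} give (3) with $\delta=\alpha/2$.
\end{proof}

\begin{lemma}\label{le:llnF}
Suppose that \eqref{F} holds. Let $t$ be a finite $\cG$-tree, let $f$ be a function of an object such that $|f|$ has a finite exponential moment, and let $\epsilon>0$. Outside an event of exponentially small probability, $\cT_n$ satisfies
\[
|N_t/\ell_n-w(t)|\le\epsilon\qquad\text{and}\qquad\Big|\ell_n^{-1}\sum_vf(G_v)-\E f\Big|\le\epsilon.
\]
\end{lemma}

\begin{proof}
In depth-first order, the objects of $\cT$ are an initial segment of an independent sequence. The fringe subtrees equal to $t$ are the occurrences of the word of $t$ in this segment. By Azuma's inequality and the Chernoff bound, the first $\ell$ terms violate one of the estimates with probability at most $Ce^{-c\ell}$. Sum over $\ell\ge\delta n$ and apply Lemma~\ref{le:equiv}.
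\end{proof}

\begin{lemma}\label{le:ratio}
Under \eqref{F}, we have $a_{n+d}\sim a_n$ and $a_{n+d}\,\E[1/\ell_{n+d}]\sim a_n\,\E[1/\ell_n]$.
\end{lemma}

\begin{proof}
Choose $\cG$-trees $t_0,t_1$ consisting of fixpoints only, with $|t_1|=|t_0|+d$, whose roots each have two subtrees of size greater than $d$. Neither tree is a proper fringe subtree of $t_0$ or $t_1$. Call a fringe subtree equal to $t_0$ or $t_1$ a \emph{site}. Sites are disjoint, and switching the type of one site neither creates nor destroys another.

Group the $\cG$-trees into classes under switching. Given that $\cT$ lies in a class with $m$ sites, the number $J$ of sites of type $t_1$ is binomial with parameters $m$ and $q=w(t_1)/(w(t_0)+w(t_1))$. Both $|\cT|$ and $|\cT^f|$ equal $dJ$ plus a constant of the class.

Fix a small $\epsilon>0$. By Lemmas~\ref{le:equiv} and~\ref{le:llnF} and Hoeffding's inequality, the part of $a_n$ on which we do not have both $m\ge cn$ and $|J-qm|\le\epsilon m$ is exponentially small. Here $c$ does not depend on $\epsilon$. For the remaining values of $m$ and $J$, and for large $n$, changing $J$ by $\pm1$ multiplies the binomial probability by at least $1-C\epsilon$. Summing over classes and using $a_n=e^{-o(n)}$ gives
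\[
a_{n\pm d}\ge(1-C\epsilon-o(1))\,a_n.
\]
This proves the first claim. The same computation applies with the extra factor $1/|\cT^f|$, because $|\cT^f|\ge m\ge cn$ changes only by $d$, and $a_n\E[1/\ell_n]\ge a_n/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:localF}]
(1) The ratio limit is Lemma~\ref{le:ratio}. By \eqref{eq:fringe} with $t=\circ$ and Lemma~\ref{le:llnF}, we have $b_m\ge c\,m\,a_{m+1}$ for large multiples $m$ of $d$. The expected number of fixpoints of $\cT_n$ whose fringe subtree has size $i$ is $a_ib_{n-i}/a_n$. There are finitely many $\cG$-trees of size at most $K$, so Lemma~\ref{le:llnF} gives
\[
\sum_{K<i\le(n+1)/2}\frac{a_ia_{n+1-i}}{a_n}\le\frac Cn\sum_{i>K}\frac{a_ib_{n-i}}{a_n}\le C\,\P(|\cT|>K)+o(1).
\]
The right side is small for large $K$. Together with the ratio limit this proves (1).

The same two estimates give the following convolution rule. If $f,g$ are non-negative sequences on $d\mathbb N_0$ with $f_m/a_{m+1}\to f_\infty$ and $g_m/a_{m+1}\to g_\infty$, then
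\begin{equation}\label{eq:conv}
(f*g)_m/a_{m+1}\to f_\infty\sum_ig_i+g_\infty\sum_if_i.
\end{equation}

(2) By Scheff\'e's lemma it suffices to prove $\P(\cT_n^{\langle k,K\rangle}=t)\to\P(\hat\cT^{\langle k,K\rangle}=t)$ for each $t$. We use induction on $k$, the case $k=0$ being trivial. Note that $|\cT|-1$ is the sum of $\xi+\zeta$ for the root object and of the sizes minus one of the trees in its slots.

For fixed $j$, the probability $\P(\xi=j,\zeta=m)$ is exponentially small in $m$ by \eqref{eq:Fmom}. So \eqref{eq:conv} shows that the root object of $\cT_n$ has $j$ slots with probability tending to $j\,\P(\xi=j)$. For $t=\infty$ the limit is therefore $1-\E[\xi\one_{\xi\le K}]$, as required. If $t$ has root object $G$ with truncated subtrees $t_1,\dots,t_j$, then the induction hypothesis and \eqref{eq:conv} give the limit
\[
w(G)\sum_{i=1}^j\P(\hat\cT^{\langle k-1,K\rangle}=t_i)\prod_{i'\ne i}\P(\cT^{\langle k-1,K\rangle}=t_{i'})=\P(\hat\cT^{\langle k,K\rangle}=t).
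\]

(3) By \eqref{eq:Fmom}, with $C_0=\beta/\lambda$ we have
\begin{equation}\label{eq:Y}
\zeta\le C_0\xi+Y,\quad\text{where $Y=(\zeta-C_0\xi)_+$ has a finite exponential moment.}
\end{equation}
Thus $\E\zeta<\infty$. Since $\sum_v\xi_v=\ell_n-1$ and $\E\xi=1$, Lemma~\ref{le:llnF} applied to $\xi\one_{\xi\le K}$ shows that $\ell_n^{-1}\sum_v\xi_v\one_{\xi_v>K}\to\E[\xi\one_{\xi>K}]$ in probability.

The lemma also applies to $\zeta\one_{\xi\le K}$ and to $Y\one_{\xi>K}$. Letting $K\to\infty$ and using \eqref{eq:Y}, we get $\ell_n^{-1}\sum_v\zeta_v\to\E\zeta$, that is, $\ell_n/n\to\mu$. Hence $\E N_t/n\to\mu w(t)$ for each $t$. The limit at a random vertex follows from \eqref{eq:fringe}, and the limit at the root from \eqref{eq:tv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:height}]
We first show that, for large $s$,
\begin{equation}\label{eq:small}
\P(\text{some non-fixed vertex of $\cT_n$ has a fringe subtree of size at least $s$})\le Cne^{-cs}.
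\end{equation}
We may suppose that some structure has an automorphism with a cycle of length $i\ge2$. Then \eqref{F} gives $\tilde A_i((\rho+\epsilon)^i)<\infty$, so $p_H\le Ce^{-c_1|H|}$ for some $c_1>0$ and all $H$. The ratio limit gives $a_{n-m}\le Ce^{c_1m/4}a_n$ for $0\le m<n$.

By \eqref{eq:prune}, the expected number of cycles of length $i$ that consist of $H$-vertices is at most $nx_H^ia_{n-i(|H|-1)}/a_n$. The probability in \eqref{eq:small} is therefore at most
\[
Cn\sum_{|H|\ge s}\sum_{i\ge2}\big(x_He^{c_1|H|/4}\big)^i\le Cn\sum_{|H|\ge s}p_He^{-c_1|H|/2}\le Cne^{-c_1s/2}.
\]

Given its outdegrees, the fixpoint tree of $\cT_n$ is uniform. By Lemma~\ref{le:llnF}, a proportion at least $w(\circ)/2$ of its vertices are leaves, except with exponentially small probability. For $\sqrt n\le x\le n$, Lemma~\ref{le:degrees}(2) and \eqref{eq:small} yield
\[
\P(\He(\mA_n)\ge x)\le Ce^{-cx^2/n}+Ce^{-cn}+Cne^{-cx}\le Ce^{-cx^2/n}.
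\]
For other $x$ the bound is trivial.

Suppose that \eqref{V} fails. By \eqref{eq:Y} and $D\le\xi+\zeta$, either $\E[\xi^2]=\infty$ or $\E\xi<1$. In both cases $\ell_n^{-1}\sum_v\xi_v(\xi_v-1)\to\infty$ in probability. In the first case, apply Lemma~\ref{le:llnF} to truncations. In the second, the lemma shows for every $K$ that the sum is at least
\[
K\sum_v\xi_v\one_{\xi_v>K}\ge K\big(1-\E\xi-o(1)\big)\ell_n.
\]
Lemma~\ref{le:degrees}(2) and \eqref{eq:small} give $\He(\mA_n)/\sqrt n\to0$. If \eqref{V} holds, Theorem~\ref{te:scaling} applies to the tree metric with $\chi=2$.
\end{proof}

\subsection{Proofs concerning the applications}

Let $\cM$ be as in Theorem~\ref{te:minor}. We have $d=1$, and $\rho>0$ by Section~\ref{sec:minortools}. Since $\cM$ contains all trees, $\gamma=1/\rho>1$. From $\sum c_i\rho^i\le\tau$ we get $U(\rho)=\prod_i(1-\rho^i)^{-c_i}<\infty$, and so $u_m\le U(\rho)\gamma^m$ for all $m$.

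\begin{lemma}[Graphs with few orbits]\label{le:compress}
There are $\epsilon,c>0$ such that, for large $n$, at most $\gamma^{(1-c)n}$ unlabelled connected $n$-vertex graphs in $\cM$ have at most $\epsilon n$ vertex orbits.
\end{lemma}

\begin{proof}
We encode such a graph $G$ so that a positive proportion of it is described as a copy of other parts. A large constant $K$ will be chosen at the end, and we take $\epsilon=1/(8K^2)$ and $n>K$. All other constants depend only on $\cM$.

We identify a set $F$ of edges with the subgraph that it spans, and write $V(F)$ for its vertex set and $\partial F=V(F)\cap V(E(G)\setminus F)$ for its boundary. The boundary of a union, intersection or difference of two sets lies in the union of their boundaries.

\emph{Step 1: a recursive partition.} Put $\theta=3^{10}$ and $k=4\theta+1$. Let $P$ be an edge set with $m_P=|V(P)|>K$. Remove $C\sqrt{m_P}$ vertices so that all components have size at most $m_P/(4\theta)$. Collect the components into at most $k$ groups, each of size at most $m_P/(2\theta)$. Assign each edge to the group that it meets, or to the first group if it meets none.

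For large $K$ this partitions $P$ into sets $P_1,\dots,P_k$, possibly empty, with $m_{P_i}\le m_P/\theta$. The set $X_P$ of vertices that lie in two of the parts has size at most $C\sqrt{m_P}$. Starting from $E(G)$ and iterating, we obtain a tree of edge sets. Its \emph{inner} nodes have $m_P>K$, and its \emph{terminal} nodes have $m_P\le K$.

The inner nodes with $2^s\le m_P<2^{s+1}$ are pairwise disjoint, and each has at least $2^{s-1}$ edges. As $G$ has at most $Cn$ edges, there are at most $Cn2^{-s}$ of them. Hence
\begin{equation}\label{eq:nodes}
\sum_{P\text{ inner}}m_P^{2/3}\le CnK^{-1/3}.
\end{equation}

\emph{Step 2: an automorphism.} Choose a rooted spanning tree of $G$, and let $e_v$ be the edge from a non-root vertex $v$ to its parent. The orbit of $e_v$ is at least half as large as the orbit of $v$, and a terminal node has at most $K^2$ edges. For a uniform $\sigma\in\Aut G$, the expected number of $v$ for which $e_v$ and $\sigma e_v$ lie in the same terminal node is therefore at most $2K^2\orb(G)\le n/4$. Fix an automorphism $\sigma$ such that, for at least $n/2$ edges $e$, the edges $e$ and $\sigma e$ lie in different terminal nodes.

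\emph{Step 3: copies.} We define sets $F_P\subseteq P$ from the root downwards, starting with $E(G)$. At an inner node $P$, choose $i\ne j$ to maximise the size of
\[
W_P=\{e\in F_P\cap P_i:\ \sigma e\in F_P\cap P_j\},
\]
and put $F_{P_h}=(F_P\cap P_h)\setminus(W_P\cup\sigma W_P)$ for $1\le h\le k$. Then $F_P$ is partitioned into the $k+2$ sets $W_P,\sigma W_P,F_{P_1},\dots,F_{P_k}$, and the first two are isomorphic graphs.

Let $e$ be one of the edges from Step~2, and let $P$ be the last node that contains both $e$ and $\sigma e$. Either both edges lie in $F_P$, or one of them lies in some $W_Q\cup\sigma W_Q$. The first case accounts for at most $k^2\sum_P|W_P|$ edges, and the second for at most $4\sum_P|W_P|$. Since $|W_P|\le C|V(W_P)|$, we obtain
\begin{equation}\label{eq:saving}
\sum_{P\text{ inner}}|V(\sigma W_P)|\ge c_1n,
\end{equation}
where $c_1>0$ does not depend on $K$.

\emph{Step 4: boundaries.} For an inner node put $Z=\partial F_P\cup X_P$ and $Z_P=Z\cup\sigma Z\cup\sigma^{-1}Z$. Each set $F_P\cap P_h$ has its boundary in $Z$. Hence all $k+2$ parts of $F_P$ have their boundaries in $Z_P$. A vertex outside $X_P$ lies in at most one $V(P_h)$, so
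\[
\sum_{h=1}^k|\partial F_{P_h}|\le|Z_P|+k|X_P|\le3|\partial F_P|+C\sqrt{m_P}.
\]
The root has empty boundary. The term $C\sqrt{m_Q}$ created at a node $Q$ is at most tripled in each generation below $Q$. There are at most $\log_\theta m_Q$ generations of inner nodes below $Q$, and $3^{\log_\theta m_Q}=m_Q^{1/10}$. By \eqref{eq:nodes},
\begin{equation}\label{eq:overhead}
\sum_{P\text{ inner}}(1+|Z_P|)\log m_P\le C\sum_{Q\text{ inner}}m_Q^{3/5}\log m_Q\le CnK^{-1/3}.
\end{equation}

\emph{Step 5: the code.} For each $m$, fix a list of the unlabelled $m$-vertex graphs in $\cM$, with numbered vertices. An index in this list takes $m\log_2\gamma+O(1)$ bits. We describe $F_P$ recursively to a decoder who knows $m_P$. For a terminal node we record $|V(F_P)|$ and the index of $F_P$. For an inner node we record:
\begin{itemize}
\item the numbers $m_{P_1},\dots,m_{P_k}$ and $|V(W_P)|$;
\item the index of $W_P$, which also serves for $\sigma W_P$;
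\item the descriptions of $F_{P_1},\dots,F_{P_k}$;
\item the number of vertices shared by two or more of the $k+2$ parts and, for each such vertex, its position in or absence from each decoded part.
\end{itemize}
The length of each item is known when it is read. So the code determines $G$ up to isomorphism.

All shared vertices at $P$ lie in $Z_P$. Apart from the leading terms of the indices, the code therefore uses $O((1+|Z_P|)\log m_P)$ bits per inner node, with terminal nodes charged to their parents. The graphs $W_P$, $\sigma W_P$ and the terminal $F_P$ have at most $n+(k+1)\sum_P|Z_P|$ vertices in total, and the graphs $\sigma W_P$ need no index. By \eqref{eq:saving} and \eqref{eq:overhead}, the length of the code is at most
\[
(1-c_1)\,n\log_2\gamma+CnK^{-1/3}.
\]
Choosing $K$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:minor}]
(1) Rooting a graph does not decrease its number of orbits, and there are at most $n$ ways to do so. Lemma~\ref{le:compress} thus gives the second condition of Lemma~\ref{le:equiv}.

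Before proving (2) and (3), we show that
\begin{equation}\label{eq:nofix}
\rho^n\sum_G\P(\text{a uniform automorphism of $G$ has no fixpoint})
\end{equation}
is exponentially small. Here and below, $G$ ranges over the unlabelled connected $n$-vertex graphs in $\cM$.

Take $H$ and $\alpha$ as in the proof of Lemma~\ref{le:equiv}. Call $v$ an $H$-vertex of $G$ if, for some block $B$ containing $v$, the component of $v$ in $G-E(B)$, rooted at $v$, is isomorphic to $H$. For $n>2|H|$, any two such copies of $H$ are fringe subtrees for a common choice of root. Hence they are equal or disjoint.

The proofs of \eqref{eq:prune} and \eqref{eq:moved} now apply to unrooted graphs, whose weights $\rho^{|G|}$ sum to at most $\tau$. Statement \eqref{eq:many} also carries over, by choosing any root in each graph. An automorphism without fixpoints moves all $H$-vertices, and so \eqref{eq:nofix} is exponentially small.

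For any function $f$ on unrooted graphs, \eqref{eq:burnside} applied to the choice of a fixed root gives
\begin{equation}\label{eq:unroot}
\sum_Gf(G)\,\P(\sigma\text{ has a fixpoint})=r_n\,\E[f(\mA_n)/\ell_n].
\end{equation}

(2) Recall that $r_n\rho^n=\tau a_n=e^{-o(n)}$. Taking $f=1$ gives $c_n\sim r_n\E[1/\ell_n]$. Lemma~\ref{le:ratio} yields the ratio limits for $r_n$ and $c_n$, and Lemma~\ref{le:equiv} shows that $c_n\rho^n=\Theta(a_n/n)$. By Theorem~\ref{te:localF}(1),
\[
\rho^n\sum_{K<i\le n/2}c_ic_{n-i}\le\frac C{Kn}\sum_ia_ia_{n-i}\le\frac CK\,c_n\rho^n.
\]
So Lemma~\ref{le:gibbs} applies, and $u_n\sim U(\rho)c_n$. This gives the ratio limit for $u_n$. For $n>2|F|$, the remainder equals $F$ with probability $c_{n-|F|}/u_n\to\rho^{|F|}/U(\rho)$. These limits sum to $1$.

(3) By \eqref{eq:nofix} and \eqref{eq:unroot}, up to an exponentially small error $\mathsf C_n$ is obtained by biasing $\cT_n$ with $1/\ell_n$ and forgetting the root. Outside an exponentially unlikely event we have $1\le n/\ell_n\le1/\delta$. Hence events of vanishing probability still have vanishing probability after the bias, and the claim on the block-diameter follows from Theorem~\ref{te:height}. If $\E\xi=1$, then $n/\ell_n\to1/\mu$ in $L^1$ by Theorem~\ref{te:localF}(3). The bias then changes the law by $o(1)$ in total variation.
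\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
Let $k_1<k_2<\cdots$ increase rapidly, and put
\[
m_j=\lceil3\sqrt{k_j}\,\rceil,\qquad N_j=\lceil10^{k_j}\exp(-k_j^{2/3})\rceil.
\]
Take a graph on $m_j$ vertices and join it completely to a clique on $k_j-m_j$ further vertices. The result is $2$-connected, and its complement determines the original graph. There are thus at least $2^{\binom{m_j}2}/m_j!\ge N_j$ isomorphism types of this form. Let $\cB_j$ consist of $N_j$ of them. We allow as blocks the single edge and the graphs in $\bigcup_j\cB_j$. Since $N_j^{1/k_j}\to10$, we have $\rho\le1/10$.

Give a rooted connected graph $A$ the weight $z^{|A|-1}$. Let $s$ be the total weight of those with at least two vertices, and let $b$ be the total weight of those whose root lies in exactly one block. A rooted graph is a multiset of graphs of the second kind glued at their roots, so $1+s\le1/(1-b)$ whenever $b<1$.

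If $s<1$, then the multisets of rooted graphs attached to $m$ interchangeable clique vertices have total weight at most $z^m/(1-s)$, counting those vertices. So if $s\le1/2$, then
\[
b\le\tfrac32z+\sum_jk_jN_j\,z^{k_j-1}\,2^{m_j+1}.
\]
At $z=1/10$ the right side is at most $1/4$, provided that $k_1$ is large. Moreover $b\le1/3$ implies $s\le1/2$. Applying these inequalities inductively to graphs of bounded height shows that $s\le1/2$. Hence $\rho=1/10$.

Now allow only the single edge and $\cB_1,\dots,\cB_{j-1}$. The sum over $j$ becomes finite, so the same induction works at some $z_j\in(1/10,1)$. This smaller class therefore has $O(z_j^{-n})$ rooted connected graphs, and $O(z_j^{-n})$ arbitrary graphs, with $n$ vertices. Choose $k_j$ so large that both numbers are at most $N_j/j$ for $n=k_j$. All other graphs of the full class with $k_j$ vertices belong to $\cB_j$. This proves the first claim.

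Since $\rho=1/10$, we have $r_{n-1}/r_n\ge1/11$ for infinitely many $n$. This ratio is the probability that the root has degree one.
\end{proof}

\end{document}
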